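\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Sharp bounds on the adiabatic-isothermal crossover of sound:\\
the case of an arbitrary relaxation spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The crossover from adiabatic to isothermal sound is studied in
generalized hydrodynamics, at arbitrary wave vector and for an arbitrary
distribution of structural relaxation times. The attainable positions and
heights of the longitudinal current peak are determined exactly. A peak
below the adiabatic dispersion is thereby shown to require heat
diffusion. It gives an explicit lower bound on the thermal diffusivity,
which is an equality for the Rayleigh-Brillouin line shape. Viscosity
always postpones the crossover, so a delay such as that reported in
supercritical nitrogen does not by itself imply a wave-vector dependent
diffusivity. A simple criterion for the crossover is extended to
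frequency-dependent specific heats and conductivities.
\end{abstract}

\maketitle

Inelastic X-ray Scattering (IXS) follows sound waves in fluids down to
wavelengths of a few molecular diameters \cite{review}. At these scales
the excitations are strongly damped. Their frequency $\Omega_L(Q)$ at wave
vector $Q$ is usually defined by the maximum of the longitudinal current
spectrum, which is proportional to $\omega^2S(Q,\omega)$, with
$S(Q,\omega)$ the dynamic structure factor. In a dense liquid, structural
relaxation lifts the apparent velocity $c_L=\Omega_L/Q$ from the adiabatic
value $c_s$ toward the infinite-frequency value $c_\infty$. This positive
dispersion fades on going to the gas-like supercritical fluid
\cite{N2,Simeoni}.

Heat diffusion works in the opposite direction. Once its rate $D_TQ^2$
exceeds $\Omega_L$, the velocity is expected to fall toward the isothermal
value $c_T=c_s/\sqrt{\gamma}$, where $\gamma$ is the specific heat ratio.
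Bencivenga \emph{et al.} \cite{N2} inferred this crossover in nitrogen at
400 bar, where near 190 K they found $c_L$ below $c_s$, most clearly
between 9.5 and 14 nm$^{-1}$. The drop occurred beyond the point
$\Omega_L=D_TQ^2$, and they attributed the delay to a decrease of $D_T$
with $Q$. A similar crossover was later reported in argon
\cite{Bolmatov}.

On the theoretical side, the line shape with one relaxation time goes back
to Mountain \cite{Mountain}. Bafile, Guarini and Barocchi \cite{Bafile}
obtained an exact formula for the acoustic eigenfrequencies of the
commonly fitted models. Bryk \emph{et al.} \cite{Bryk,Mryglod} derived the
small-$Q$ dispersion of a thermo-viscoelastic model, and showed that heat
processes reduce the positive dispersion and can reverse it. Cazzato
\emph{et al.} \cite{Cazzato} compared the different definitions of the
sound velocity. These works treat models with a few specified modes.
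General bounds for relaxing media exist \cite{Gavassino}, but they concern
eigenfrequencies and transport coefficients. To our knowledge, none has
been given for the current peak.

Three questions therefore remain. i) Can a peak below $c_sQ$ be produced
by some distribution of structural relaxation times? Damping alone does
lower an eigenfrequency, so the answer is not obvious. ii) Where does the
crossover lie when the damping is strong, and what does it tell us about
$D_T(Q)$? iii) Does the interpretation survive if the specific heat or the
thermal conductivity also relaxes?

This letter answers these questions by deriving inequalities that hold for
all relaxation spectra at once. No expansion in $Q$, in $\gamma-1$ or in
the damping is made.

We use the memory function representation \cite{textbook} of the classical
$S(Q,\omega)$, free of resolution broadening. The current spectrum,
normalized to total area $\pi$, is
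\begin{gather}
J(\omega)=\frac{\pi M\omega^2S(Q,\omega)}{k_BTQ^2}
=\mathrm{Re}\,\frac{1}{Z(i\omega)},\nonumber\\
Z(s)=s+\frac{c_T^2Q^2}{s}+\tilde m(s).\label{J}
\end{gather}
Here $M$ is the molecular mass, $c_T^2=k_BT/MS(Q)$, and $\tilde m$ is the
Laplace transform of the memory function. We take
\begin{equation}\label{memory}
\tilde m(s)=\frac{(c_s^2-c_T^2)Q^2}{s+D_TQ^2}
+\int\frac{\mu_\alpha(db)}{s+b}+\Gamma ,
\end{equation}
with $c_s>c_T>0$ and $D_T>0$. The constant $\Gamma\geq0$ is an
instantaneous friction. The structural relaxation spectrum $\mu_\alpha$ is
\emph{any} finite nonnegative measure on the rates $b\geq0$, with $b=0$
describing a frozen process. All parameters may depend on $Q$ in any way,
and $c_s$ always means $\sqrt{\gamma(Q)}\,c_T(Q)$. For $Q\to0$ one has
$D_T=\lambda/\rho C_V$, with $\lambda$ the thermal conductivity, $\rho$
the mass density and $C_V$ the specific heat.

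The model of Ref.~\cite{N2} has a single rate $b=1/\tau_\alpha$. The
choice $\mu_\alpha=0$ gives the Rayleigh-Brillouin line shape. By
Bernstein's theorem \cite{Bernstein}, Eq.~(\ref{memory}) covers every
bounded completely monotone structural memory, including stretched
exponentials.

We shall see that $J$ has a single maximum on $\omega>0$. We describe it
by $c_L$ and by the dimensionless inverse height
\begin{equation}\label{W}
W=\frac{1}{\Omega_LJ(\Omega_L)}
=\frac{k_BTQ^2}{\pi M\Omega_L^3S(Q,\Omega_L)} .
\end{equation}
For a damped harmonic oscillator, $W$ is the full width at half maximum of
the peak divided by its position. We also define
\begin{gather}
\theta=\frac{c_T^2}{c_L^2},\qquad \kappa=(\gamma-1)\theta,\qquad
\xi=\frac{D_TQ^2}{\Omega_L},\nonumber\\
w=\frac{1}{1+\xi^2},\qquad
\phi=\frac{c_L^2-c_T^2}{c_s^2-c_T^2}=\frac{1-\theta}{\kappa}.
\label{defs}
\end{gather}
Thus $\phi=1$ on the adiabatic dispersion and $\phi=0$ on the isothermal
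one. Finally, with $u_y=1-y-\kappa w$, let
\begin{align}
h(y)&=\xi^2(1-y^2)-2(y+\kappa-1),\label{h}\\
G(y)&=u_y\left[4+\left(\frac{u_y+2y+2\kappa w^2}{\kappa\xi w^2}\right)^2
\right]^{1/2}.\label{G}
\end{align}
The function $h$ decreases for $y\geq0$, and $h(1)<0$. If
$h(\theta)\geq0$, it therefore has exactly one zero $\theta_*$ in
$[\theta,1)$. Our main result is the following.

(A) \emph{Fix $Q$, $c_T$, $c_s$ and $D_T$. A pair of positive numbers
$(c_L,W)$ describes the current peak for some $\Gamma$ and $\mu_\alpha$ if
and only if}
\begin{equation}\label{main}
h(\theta)\geq0\quad\text{and}\quad G(\theta_*)\leq W\leq G(\theta).
\end{equation}
\emph{The equality $W=G(\theta)$ holds exactly when $\mu_\alpha=0$.}

The proof has three steps. We show that the peak is unique, then that any
added relaxation moves it upward, and then we identify the extreme line
shapes.

Collect all the terms in the measure
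\begin{equation*}
\mu=c_T^2Q^2\,\delta_0+(c_s^2-c_T^2)Q^2\,\delta_{D_TQ^2}+\mu_\alpha ,
\end{equation*}
where $\delta_b$ is a unit mass at $b$. Then
$Z(s)=s+\Gamma+\int\mu(db)/(s+b)$. The first two steps use only that $\mu$
is finite and nonnegative, with some mass at $b=0$ and some on $b>0$.
Introduce the positive dimensionless moments
\begin{equation}\label{moments}
I_k(\omega)=\int\frac{\omega^{2-k}b^k}{(\omega^2+b^2)^2}\,\mu(db),
\quad k=0,\dots,4 .
\end{equation}
In terms of them $Z(i\omega)=\omega(R+iu)$, with
\begin{gather}
R=\Gamma/\omega+I_1+I_3,\qquad u=1-I_0-I_2,\nonumber\\
1/J=\omega\,(R+u^2/R).\label{Ru}
\end{gather}
Put $x=\omega^2$ and $r=I_1/R$, so that $0<r<1$. From
$d(\omega R)/dx=-I_1/\omega$ and $du/dx=I_0/x$ we obtain
$d(1/J)/dx=\Psi/(\omega R)$, where
\begin{align}
\Psi&=(1+r)u^2+2uI_0-I_1R\label{psi1}\\
&=N(u,I_2)-I_1\,(R-u^2/R)\label{psi2}
\end{align}
and $N(u,\sigma)=u(2-2\sigma-u)$. The Cauchy-Schwarz inequality gives
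\begin{equation}\label{CS}
I_2^2\leq I_1I_3\leq(1-r)I_1R .
\end{equation}

For the first step, note that $u=1-\int\mu(db)/(b^2+x)$ increases strictly
from $-\infty$ to 1. Call its zero $x_0$. For $x\leq x_0$ we have
$-(I_0+I_2)<u\leq0$. Regard the right side of Eq.~(\ref{psi1}) as a convex
quadratic in $u$, with its coefficients held fixed. It is negative at
$u=0$. At $u=-(I_0+I_2)$, Eq.~(\ref{CS}) shows that it is at most
\begin{equation*}
r(I_0+I_2)^2-I_0^2-\frac{rI_2^2}{1-r}
=-\frac{[(1-r)I_0-rI_2]^2}{1-r}.
\end{equation*}
Hence $\Psi<0$ for all $x\leq x_0$.

For $x\geq x_0$ write $1/J=\omega R+U^2/L$, with
\begin{gather*}
\omega R=\Gamma+\int\frac{b\,\mu(db)}{b^2+x},\qquad
U=x-\int\frac{x\,\mu(db)}{b^2+x},\\
L=\Gamma x+\int\frac{bx\,\mu(db)}{b^2+x}.
\end{gather*}
As functions of $x$, $\omega R$ is strictly convex, $U=xu$ is convex and
nonnegative, and $L$ is concave and positive. The expression $U^2/L$ is
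jointly convex in $(U,L)$, increasing in $U\geq0$ and decreasing in $L$.
It follows that $1/J$ is strictly convex for $x\geq x_0$. It also diverges
as $x\to\infty$, because $1/J\geq2\omega u$.

Therefore $J$ has exactly one stationary point $\Omega_L$, which is its
maximum, and $\Psi$ has the sign of $\omega-\Omega_L$. At the peak $u>0$,
and $\Psi=0$ gives $I_1(R-u^2/R)=u^2+2uI_0>0$. Since $W=R+u^2/R$, we have
there
\begin{equation}\label{peak}
0<u<R,\qquad W^2=4u^2+\frac{N(u,I_2)^2}{I_1^2}.
\end{equation}

The inequality $u>0$ already implies $c_L>c_T$. If $\Gamma=0$, the total
mass of $\mu$ is $c_\infty^2Q^2$, and also $c_L<c_\infty$. Indeed, at
$\omega=c_\infty Q$ one has $I_0+2I_2+I_4=1$, so $u=I_2+I_4$. H\"older's
inequality then gives $I_1R=I_1^2+I_1I_3\leq I_0u$, whence $\Psi>0$.

For the second step, take a second model with $\bar\Gamma\leq\Gamma$ and
$\bar\mu\leq\mu$, and evaluate both at the peak of the first. Then
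$\bar I_k\leq I_k$, $\bar R\leq R$ and $0<u\leq\bar u<1-\bar I_2$. The
function $N(u,\sigma)$ decreases with $\sigma$ for $u>0$, and increases
with $u$ for $u<1-\sigma$. Using also $R>u$, we find
\begin{gather}
N(u,I_2)\leq N(u,\bar I_2)\leq N(\bar u,\bar I_2),\label{compare}\\
\bar I_1(\bar R-\bar u^2/\bar R)\leq I_1(R-u^2/R).\nonumber
\end{gather}
So $\bar\Psi\geq0$, that is, $\bar\Omega_L\leq\Omega_L$. The inequality is
strict unless the models coincide, since otherwise $\bar u>u$ or
$\bar R<R$. In words, \emph{adding any relaxation process or any friction
raises the frequency of the current peak}.

For the third step, choose units in which the frequency $c_LQ$ equals 1,
and evaluate all moments at $\omega=1$. Let $\mathcal M_y$, for $y>0$, be
the model with $\Gamma=0$ and $\mu=y\delta_0+\kappa\delta_\xi$. It has
$u=u_y$ and $I_0=y+\kappa w^2$. Its values of $I_1$, $I_2$ and $R$ are
\begin{equation*}
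I_1^T=\kappa\xi w^2,\quad I_2^T=\kappa\xi^2w^2,\quad R^T=\kappa\xi w .
\end{equation*}
Its spectrum is
\begin{equation}\label{single}
\frac1J=\frac{\xi^2(x-y)^2/x+(x-y-\kappa)^2}{\kappa\xi},
\end{equation}
whose derivative at $x=1$ is $h(y)/\kappa\xi$. Thus $\Psi$ has the sign of
$h(y)$. Adding a friction to $\mathcal M_y$ changes $R$ but not $u$ or the
moments. If this puts the peak at $\omega=1$, then Eq.~(\ref{peak}) gives
$W=G(y)$.

Suppose now that a model (\ref{memory}) has its peak at $\omega=1$.
Comparison with $\mathcal M_\theta$, by the second step, gives
$h(\theta)\geq0$. We also have $u\leq u_\theta$ and $I_1\geq I_1^T$, so
Eqs.~(\ref{peak}) and (\ref{compare}) give $W\leq G(\theta)$. Equality
holds if $\mu_\alpha=0$. It fails otherwise, because then $u<u_\theta$.

To bound $W$ from below, note that $\mathcal M_{\theta_*}$ also peaks at
$\omega=1$. Hence $u_*=u_{\theta_*}$ satisfies $0<u_*<R^T\leq R$. If $u$
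were smaller than $u_*$, we would have
\begin{align*}
N(u,I_2)<N(u_*,I_2^T)&=I_1^T(R^T-u_*^2/R^T)\\
&\leq I_1(R-u^2/R),
\end{align*}
contradicting $\Psi=0$. So $u\geq u_*$. Since $R+u_*^2/R$ increases with
$R$ for $R>u_*$, we get $W\geq R^T+u_*^2/R^T=G(\theta_*)$.

Conversely, assume Eq.~(\ref{main}). By continuity $W=G(y)$ for some $y$
in $[\theta,\theta_*]$. The choice $\mu_\alpha=(y-\theta)\delta_0$ and
$\Gamma=0$ gives $\mathcal M_y$, for which $\Psi\geq0$. As $\Gamma$ grows,
Eq.~(\ref{psi2}) decreases continuously to $-\infty$. For some
$\Gamma\geq0$ the peak therefore lies at $\omega=1$, and it has the
required $W$. This completes the proof of (A).

Result (A) can be inverted. Here $c_L$ and $W$ are measured, and $D_T$ is
unknown.

(B) \emph{If $c_L\leq c_s$, then, whatever the structural relaxation,
$D_T\geq\max(D_0,D_1)$. Here}
\begin{equation}\label{D0}
D_0=\frac1Q\left[\frac{2\,(c_s^2-c_L^2)}{1-c_T^4/c_L^4}\right]^{1/2},
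\end{equation}
\emph{and $D_1=\xi_1c_L/Q$, where $\xi_1$ is the unique value of $\xi$
with $u_\theta>0$ and $G(\theta)=W$. For the Rayleigh-Brillouin line
shape, $D_T=D_1$.}

The bound $D_T\geq D_0$ is the condition $h(\theta)\geq0$. For the rest,
it suffices to show that $G(\theta)$ increases strictly from 0 to $\infty$
with $\xi$, on the range where $u_\theta=\kappa(\phi-w)>0$. On this range
$0<w<\phi\leq1$. We have $G(\theta)^2=4u_\theta^2+H^2/\kappa^2$, with
\begin{equation*}
H=\frac{u_\theta}{\sqrt{1-w}}
\left[\frac{u_\theta+2\theta}{w^{3/2}}+2\kappa\sqrt w\right].
\end{equation*}
The $w$-derivative of the first factor has the sign of
$u_\theta/2-\kappa(1-w)$, which is negative. That of the second is
\begin{equation*}
-\tfrac32(u_\theta+2\theta)w^{-5/2}-\kappa(1-w)w^{-3/2}<0 .
\end{equation*}
So both $u_\theta$ and $H$ decrease with $w$. Finally, $G(\theta)$ tends
to 0 as $w\to\phi$ and to $\infty$ as $w\to0$. This proves (B).

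By (A), $D_0$ is the best bound that can be drawn from the peak position
alone. Whenever $D_1\geq D_0$, the best bound from position and height is
$D_1$. If the structural relaxation is instantaneous, one scalar equation
thus gives $D_T(Q)$ exactly, with no knowledge of the viscosity. If it is
not, the same equation can only underestimate $D_T(Q)$.

There is no corresponding upper bound. At fixed $c_L>c_T$ and
$\xi\to\infty$, both $h(\theta)$ and $G(\theta)$ diverge, while
$G(\theta_*)<2R^T\to0$. Every sufficiently large $D_T$ is therefore
compatible with a given position and height.

We turn to the location of the crossover. Define the longitudinal
kinematic viscosity $\nu$ at the peak frequency, and a Prandtl-like number
$P$, by
\begin{equation*}
\nu Q^2=\Gamma+\int\frac{b\,\mu_\alpha(db)}{b^2+\Omega_L^2},
\qquad P=\frac{\nu}{D_T}.
\end{equation*}

(C) \emph{For every structural relaxation spectrum,}
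\begin{equation}\label{lower}
\phi>w+\tfrac12Pw(1-w).
\end{equation}
\emph{For the Rayleigh-Brillouin line shape one also has}
\begin{equation}\label{upper}
\phi<w+\frac{P+\kappa w}{2\theta}\,w(1-w).
\end{equation}

At the peak, $R=\xi(P+\kappa w)$ and $I_1\geq I_1^T$. Hence
\begin{equation*}
I_1R\geq\kappa w(1-w)(P+\kappa w),\qquad u\leq\kappa(\phi-w),
\end{equation*}
and both are equalities if $\mu_\alpha=0$. Equation (\ref{psi2}) gives
$I_1R=2u(1-I_2)-(1-r)u^2<2u$, which proves Eq.~(\ref{lower}). Equation
(\ref{psi1}) gives $I_1R>2uI_0>2u\theta$, which proves Eq.~(\ref{upper}).
The two bounds merge as $\gamma\to1$.

At the customary crossover point, $\Omega_L=D_TQ^2$, Eq.~(\ref{lower})
reads
\begin{equation}\label{nominal}
\phi>\frac12+\frac P8 .
\end{equation}
Less than half of the drop from $c_s^2$ to $c_T^2$ has then taken place.
If $P\geq4$, the peak is still above the adiabatic dispersion.

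At the midpoint $\phi=1/2$ we have $\theta=2/(\gamma+1)$ and $w<1/2$. With
the identity $(1-2w)/[w(1-w)]=\xi^2-\xi^{-2}$, result (C) gives
\begin{equation}\label{midpoint}
P<\xi^2-\xi^{-2}<P+\tfrac12(\gamma-1)(P+1).
\end{equation}
The left inequality is general, and the right one holds for
$\mu_\alpha=0$. In ordinary hydrodynamics with $P\gg1$, the midpoint
therefore lies at a wave vector of order $c_s\nu^{1/2}D_T^{-3/2}$, far
beyond the usual estimate $c_s/D_T$.

The shift is already large at moderate viscosity. As an illustration, take
$\mu_\alpha=0$, $\gamma=2$ and $\phi=1/2$, so that $\theta=\kappa=2/3$.
For $\xi=3/2$, Eq.~(\ref{G}) gives
$W=(5/39)[4+(805/48)^2]^{1/2}\simeq2.17$, which corresponds to
$P\simeq1.23$. In this fluid the crossover is half complete only when
$D_TQ^2$ exceeds $\Omega_L$ by 50\%.

Equation (\ref{lower}) contains a criterion that involves no viscous
parameter:
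\begin{equation}\label{rule}
c_L^2<\tfrac12(c_s^2+c_T^2)\quad\Longrightarrow\quad D_TQ^2>\Omega_L .
\end{equation}
A peak below the midpoint thus proves that the thermal relaxation rate
exceeds the sound frequency. The threshold $\phi=1/2$ cannot be raised,
since $\phi-w\to0$ for $P=0$ and $\gamma\to1$. We now extend this
criterion beyond Eq.~(\ref{memory}) in two directions.

First, the internal degrees of freedom may exchange heat with the rest of
the fluid, as molecular rotations do in nitrogen. The specific heat then
depends on frequency, and the thermal and structural terms are no longer
additive. Irreversible thermodynamics \cite{deGroot} describes this by a
set of variables, even under time reversal, that includes the energy
density. We choose them orthonormal with respect to equilibrium
fluctuations and orthogonal to the number density. Eliminating them gives
\begin{equation}\label{coupled}
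\tilde m(s)=\Gamma+g\cdot(s+K)^{-1}g .
\end{equation}
The relaxation matrix $K$ is symmetric by Onsager reciprocity and
nonnegative by the second law. The vector $g$ couples the variables to the
current, and we assume $Kg\neq0$. If $e$ is the unit vector that
represents the energy, the definition of $\gamma(Q)$ reads
$(g\cdot e)^2=(c_s^2-c_T^2)Q^2$.

Equation (\ref{memory}) corresponds to $Ke=D_TQ^2e$. In general we define
$D_TQ^2=|Ke|$. This is the ratio of the root mean square dissipative rate
of change of the energy to the root mean square energy fluctuation.
Processes that conserve energy locally do not contribute to it. With
Fourier's law, that rate is $\lambda Q^2\delta T/\rho$. For unit mass at
fixed density, the variances of temperature and energy are
$k_BT^2/C_{V\infty}$ and $k_BT^2C_V$, where $C_{V\infty}$ is the specific
heat with the internal variables frozen. Hence
$D_T=\lambda/(\rho\sqrt{C_VC_{V\infty}})$.

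(D) \emph{For every memory function (\ref{coupled}),}
\begin{equation}\label{coupledbound}
\sqrt\kappa\leq\max_{\theta\leq y\leq1}
\left[\sqrt{y-\theta}+\xi\sqrt{\frac{1-y^2}{2}}\,\right].
\end{equation}
\emph{The bound is optimal for each $\theta\in(0,1)$ and $\xi>0$, and it
implies the criterion (\ref{rule}).}

Diagonalizing $K$ gives a measure $\mu$ to which the first step above
applies. Set $\Omega_L=1$ and $v=(1+K^2)^{-1}g$. Then $I_0=\theta+|v|^2$
and $I_2=|Kv|^2$. At the peak, Eqs.~(\ref{psi1}) and (\ref{CS}) and $u>0$
give
\begin{align*}
I_2^2&\leq(1-r^2)u^2+2(1-r)uI_0\\
&\leq u^2+2uI_0=(1-I_2)^2-I_0^2 .
\end{align*}
Thus $I_2\leq(1-I_0^2)/2$. On the other hand,
\begin{equation*}
\sqrt\kappa=|v\cdot e+Kv\cdot Ke|\leq\sqrt{I_0-\theta}+\xi\sqrt{I_2},
\end{equation*}
which proves Eq.~(\ref{coupledbound}). Since $(1-y^2)/2\leq1-y$, the
Cauchy-Schwarz inequality then gives $\kappa\leq(1+\xi^2)(1-\theta)$. This
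is $\phi\geq w$, and Eq.~(\ref{rule}) follows.

To see that the bound is optimal, fix $y$ in $(\theta,1)$ and $b>\xi$.
Take $\Gamma=0$, $K=\mathrm{diag}(0,b)$ and
\begin{gather*}
e=\left(\sqrt{1-\xi^2/b^2},\ \xi/b\right),\\
g=\left(\sqrt{y-\theta},\ \sqrt{1-y+b^2(1-y^2)/2}\right).
\end{gather*}
Then $|Ke|=\xi$. Equation (\ref{single}), with $\xi$ and $\kappa$ replaced
by $b$ and $g_2^2$, shows that the peak is at $\omega=1$. As $b\to\infty$,
$g\cdot e$ tends to the bracket in Eq.~(\ref{coupledbound}).

Second, the heat flux may have a memory of its own, and the viscous memory
need not be a sum of exponentials. If the cross memory between stress and
heat flux is neglected, generalized hydrodynamics \cite{review,Mryglod}
gives
\begin{equation}\label{nonFourier}
\tilde m(s)=\frac{(c_s^2-c_T^2)Q^2}{s+D_T(s)Q^2}+\tilde m_v(s).
\end{equation}
We allow any frequency dependence of $D_T(s)$. Of the viscous part we ask
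only that $\mathrm{Im}\,\tilde m_v(i\omega)\leq0$ for $\omega>0$. This
holds whenever $m_v(t)$ decreases monotonically to zero, as a Gaussian
does, because its sine transform is then nonnegative. The peak need no
longer be unique, and $\Omega_L$ now denotes a global maximum.

(E) \emph{If $\mathrm{Im}\,Z(i\Omega_L)\geq0$, the criterion (\ref{rule})
holds with $|D_T(i\Omega_L)|$ in place of $D_T$. This condition is
automatic if $\tilde m(i\omega)$ is bounded and continuous and its real
part is positive and nonincreasing for $\omega>0$.}

Put $z=D_T(i\Omega_L)Q^2/(i\Omega_L)$. From Eqs.~(\ref{J}) and
(\ref{nonFourier}) and the sign of $\mathrm{Im}\,\tilde m_v$, the
condition gives
\begin{equation*}
\phi\geq\mathrm{Re}\,\frac1{1+z}=\frac12+\frac{1-|z|^2}{2|1+z|^2}.
\end{equation*}
So $\phi<1/2$ requires $|z|>1$. For the second statement, suppose that
$\mathrm{Im}\,Z(i\Omega_L)<0$. Since $\mathrm{Im}\,Z\to+\infty$ at high
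frequency, it vanishes at some $\omega_1>\Omega_L$. Then
\begin{equation*}
J(\omega_1)=\frac1{\mathrm{Re}\,\tilde m(i\omega_1)}
\geq\frac1{\mathrm{Re}\,\tilde m(i\Omega_L)}>J(\Omega_L),
\end{equation*}
which is a contradiction. In other cases the condition can be tested on
the spectrum itself. By the Kramers-Kronig relation for $1/Z$, it says
that the principal value of $\int d\omega\,J(\omega)/(\omega^2-\Omega_L^2)$
is not positive.

These results have two consequences for nitrogen. The first strengthens
the central inference of Ref.~\cite{N2}. Within Eq.~(\ref{memory}), and
for the value of $c_s(Q)$ adopted there, the reported points below the
adiabatic dispersion cannot be produced without heat diffusion by any
relaxation spectrum or any amount of damping. Each of them forces
$D_T(Q)\geq D_0$. The second qualifies the interpretation of the delay.
Equations (\ref{nominal}) and (\ref{midpoint}) make a delay compulsory
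even when $D_T$ is constant. A decrease of $D_T$ with $Q$ may well occur,
but a late crossover alone does not demonstrate it.

We have not reanalyzed the measured spectra, so we do not claim that
viscosity explains the whole of the observed delay. In such an analysis,
$c_L$ and $W$ should not be taken from a fit in which $D_T$ is held fixed.
The static quantity $\gamma(Q)$ must also be supplied independently,
whereas Ref.~\cite{N2} used its macroscopic value. This input cannot be
avoided within Eq.~(\ref{memory}): moving part of the thermal term into
$\mu_\alpha$ lowers $\gamma(Q)$ and leaves $S(Q,\omega)$ unchanged. For
Eqs.~(\ref{D0}) and (\ref{rule}), a lower bound on $\gamma(Q)$ is enough.

To conclude, we have shown the following. i) For any distribution of
relaxation times the current spectrum has a single peak, which every added
relaxation moves upward. Its possible positions and heights are exactly
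those of Eq.~(\ref{main}). ii) Negative dispersion of this peak gives a
sharp lower bound on $D_T(Q)$, and gives its exact value when the
structural relaxation is instantaneous. iii) The midpoint of the crossover
always lies beyond $\Omega_L=D_TQ^2$, by a margin that grows with
$\nu/D_T$. iv) A peak below the midpoint implies that thermal relaxation
is faster than the oscillation. This remains true with a relaxing specific
heat and, under the condition in (E), with non-Fourier conduction.

Once $S(Q)$ and $\gamma(Q)$ are known, the onset of isothermal sound can
therefore be established from the current peak at a single wave vector,
without determining the structural relaxation.

\end{document}
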